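\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Heat kernel measures on groups of sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
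\maketitle

\begin{abstract}
A connection on a principal bundle over a closed manifold $M$ and a Sobolev
exponent $s>\frac12\dim M$ determine a Brownian motion on the gauge group. For
loop groups, its law at a fixed time is known to be quasi-invariant and to
satisfy a logarithmic Sobolev inequality. We prove that, for compact semisimple
structure groups, both properties fail whenever $\dim M\ge2$, for every $s$.
The heat kernel measure is singular to its translate by each smooth gauge
transformation that moves the connection, and it satisfies no Poincar\'e
inequality. The reason is that the process does not forget its past. For an
irreducible connection, the whole Brownian path, and with it any lift to a
central extension, is a measurable function of the endpoint.
\end{abstract}

\section*{Introduction}

Let $P$ be a principal bundle over a closed manifold $M$, with compact
semisimple structure group $K$. Neeb and Wockel \cite{NW09} integrated the
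canonical cocycle of the gauge algebra to a central extension of the identity
component of the gauge group $G=\Gau(P)$. Janssens and Wockel \cite{JW13} showed
that this extension is universal. For $M=\mathbb S^1$ it leads to the affine
Kac--Moody groups, and one would like to extend their harmonic analysis to other
base manifolds.

For loop groups this analysis has two sources: highest weight theory
\cite{PS86}, and measures that can stand in for Haar measure
\cite{MM90,Dr97,Pi00}. The first does not reach far beyond the circle, since the
positive energy representations studied in \cite{JN24} are localized on
one-dimensional subsets of $M$. This paper is about the second.

There is a canonical candidate for such a measure in every dimension $d$. For
$s>d/2$, the $H^s$-metric on the gauge algebra defines a Brownian motion $X_t$
on the group of continuous gauge transformations \cite{Ba80,Ma90}. Its law
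$\nu_T$ at time $T$ is the \emph{heat kernel measure}. On based loop groups with
$s=1$, Driver and Lohrenz \cite{DL96} proved a logarithmic Sobolev inequality
for $\nu_T$, and Driver \cite{Dr97} proved that $\nu_T$ is quasi-invariant, so
that it carries regular representations. Inahama \cite{In01} extended the
inequality to other exponents. L\'eandre \cite{Le06} constructed heat kernel
measures on central extensions of current groups in any dimension.

Whether the theorems of Driver and Lohrenz extend to $d\ge2$ has, to our
knowledge, remained open; see \cite{Pi11} for a discussion of this circle of
questions. Their proofs need a lower bound for the Ricci curvature (cf.\
\cite{Fr88}), and the trace defining it diverges for $d\ge2$. This only shows
that a sufficient condition fails. We prove that the conclusions themselves are
false, for all bundles, all connections $\nabla$ and all exponents $s$.

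The mechanism is the following. Let $\nabla-a_t$ be the transform of $\nabla$ by
$X_t$. The fluctuations of $X_T$ at frequency $N$ are created at all times
$u\le T$, and those created at time $u$ are isotropic with respect to
$\nabla-a_u$. This leaves a bias of relative size $N^{-1}$ in their Lie
brackets, against a statistical noise of size $N^{-d/2}$. For $d\ge2$ one can
therefore read off $\int_0^Ta_u\,du$ from $X_T$. This field has fluctuations of
its own, in which the time $u$ carries the weight $T-u$. The same measurement,
applied to it, yields $\int_0^T(T-u)a_u\,du$, and so on. In the end we know all
moments of $u\mapsto a_u$, hence the path, including its starting point.

Detecting singularity by quadratic variations is a classical idea \cite{Bx56},
and our products are estimated by Bony's frequency decomposition \cite{Bo81}.
The new ingredient is the iteration just described.

Section~\ref{sec:1} introduces the process and reduces everything to a model on
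$\R^d$. Section~\ref{sec:2} contains the estimates. In Section~\ref{sec:3} we
construct the renormalized brackets that recover the past, and in
Section~\ref{sec:4} we draw the consequences. Together they give the following
result, in which $\fK$ is the adjoint bundle.

\begin{theorem}\label{thm:main}
Let $d=\dim M\ge2$, $s>d/2$ and $T>0$.
\begin{description}
\item[\rm(1)] If $g\in\Gau(P)$ is not parallel, then $\nu_T$ is singular to its
left translate and to its right translate by $g$.
\item[\rm(2)] The measure $\nu_T$ satisfies no Poincar\'e inequality for the
$H^s$-gradient, and hence no logarithmic Sobolev inequality.
\item[\rm(3)] The path of connections $(\nabla-a_t)_{t\le T}$ is almost surely a
Borel function of $X_T$. If $\fK$ has no non-zero parallel section, then so is
the whole path $(X_t)_{t\le T}$.
\end{description}
\end{theorem}

By (1), neither $G$ nor any of its central extensions has a regular
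representation over $\nu_T$. By (3), a lift of the Brownian motion to a central
extension does not spread out in the central directions
(Corollary~\ref{cor:centre}). The theorem concerns these canonical measures
only. It does not exclude quasi-invariant measures of other kinds, and it does
not construct representations. The facts on pseudodifferential kernels that we
need are proved in an appendix.

\subsection*{Notation and conventions}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge2$,
and
\[ s>d/2,\qquad \alpha:=s-d/2>0. \]
In particular $s>1$. The group $K$ is a compact Lie group with semisimple Lie
algebra $\fk$, and we use matrix notation for it. We give $\fk$ the negative of
its Killing form and identify $\fk\otimes\fk$ with $\End(\fk)$. For an
orthonormal basis $(T_a)$ we have $\sum_a(\ad T_a)^2=-1$. The group of
continuous gauge transformations, with the uniform topology, is denoted
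$\overline G$.

We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, where $\P$ is the underlying
probability. Norms in the space variable carry the name of their space. The
constants in $\lesssim$ and $O(\cdot)$ do not depend on the frequency $N\ge1$,
on points, or on times in $[0,T]$. A \emph{kernel of order $m$} is the Schwartz
kernel of a classical pseudodifferential operator of order $m$. We put
\[ \la k,U\otimes V\ra=\iint k(x,y)\,U(x)\otimes V(y)\,dx\,dy, \]
and $\la k,[U,V]\ra$ is its image under the Lie bracket. Estimates for products
of vector or matrix valued fields are meant componentwise. A repeated index $l$
is summed from $1$ to $d$.

\section{Brownian motion on gauge groups}\label{sec:1}

\subsection{The process and its connections}

Fix a connection $\nabla$ on $P$ and let $C=(1+\nabla^*\nabla)^{-s}$, acting on
sections of $\fK$. Choose eigensections $e_k$ that form an orthonormal basis for
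the $H^s$-metric $\la C^{-1}\cdot,\cdot\ra$. The kernel of $C$ is
$C(x,y)=\sum_ke_k(x)\otimes e_k(y)$. With independent real Brownian motions
$\beta_k$, put $B_t=\sum_k\beta_k(t)e_k$, and solve in each fiber the
Stratonovich equation
\[ dX_t(x)=X_t(x)\circ dB_t(x). \]
We allow $X_0$ to be random, independent of $B$, with finitely many values in
$G$. The solution has a version that is continuous in $(t,x)$
\cite{Ba80,Ma90}. The law of $X_T$ is $\nu_T$ for $X_0=1$, and it is the left
translate $g\nu_T$ for $X_0=g$. We abbreviate $E_t=\Ad(X_t)$.

In a convex chart over which $P$ is trivialized, write $\nabla=d+\ad\gamma$. Let
$\tau(x,y)\in K$ be the parallel transport along the segment from $y$ to $x$,
and let $C_0$ be the kernel of the scalar operator $(1-\Delta)^{-s}$. By
Lemma~\ref{lem:A1},
\begin{equation}\label{eq:C}
 C(x,y)=C_0(x,y)\Ad\tau(x,y)+C'(x,y),\qquad C'\text{ of order }-2s-2 .
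\end{equation}
In particular $C'$ is of class $C^2$. The first summand does not contribute to
\[ y\mapsto\tfrac12\sum_k[e_k(x),\Ad\tau(x,y)e_k(y)], \]
so this function is $C^2$. It vanishes at $y=x$, and its differential there
defines a smooth $\fK$-valued $1$-form $b$ on $M$. Formally
$b=\frac12\sum_k[e_k,\nabla e_k]$.

\begin{definition}
We define the $\fK$-valued $1$-form $a_t$ by the It\^o integral
\begin{equation}\label{eq:a}
 a_t=(\nabla X_0)X_0^{-1}+\int_0^tE_u\,\nabla dB_u+\int_0^tE_ub\,du .
\end{equation}
\end{definition}

This is the equation satisfied by $(\nabla X_t)X_t^{-1}$ when $X_t$ is
differentiable. Lemma~\ref{lem:diff} will show that $a_t$ is always a limit of
difference quotients of $X_t$. As $s>1$ and $E_u$ is orthogonal, we have
$\sum_k|\la\psi,E_u\nabla e_k\ra|^2\lesssim\|\psi\|_{L^2}^2$. Hence $a$ is a
continuous semimartingale in $H^{-d}$, and
$\|\la a_t,\psi\ra\|_4\lesssim\|\psi\|_{L^2}$. It\^o's formula applies to
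bilinear expressions in $a$ with smooth kernels \cite{DZ14}.

Let $\cF$ be the $\sigma$-field generated by $X_T$ and the null sets. We shall
prove $\cF$-measurability by taking weak limits. Let $g$ be a value of $X_0$,
and let $h(t)=\sum_{k\le n}h_k(t)e_k$ with continuous functions $h_k$. Denote by
$\P_h$ the probability whose density is proportional to
\[ 1_{\{X_0=g\}}\exp\Big(\sum_k\int_0^Th_k\,d\beta_k\Big), \]
and by $\E_h$ its expectation. Under $\P_h$, the process
$B^h_t=B_t-\int_0^th\,du$ has the law of $B$.

\begin{lemma}\label{lem:weak}
If $(F_N)$ is bounded in $L^2(\P)$, $F\in L^2(\P)$, and $\E_hF_N\to\E_hF$ for
all $g$ and $h$, then $F_N\to F$ weakly. If moreover each $F_N$ is
$\cF$-measurable, then so is $F$.
\end{lemma}

\begin{proof}
We work with the $\sigma$-field generated by $X_0$ and $B|_{[0,T]}$. The
densities above span a dense subspace of its $L^2$-space. The subspace
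$L^2(\cF)$ is closed, hence weakly closed.
\end{proof}

\subsection{A local model}

Let $O\Subset O'$ be concentric balls in a trivializing chart. Multiply all
$e_k$ by a cutoff function that is $1$ on $O$ and supported in $O'$. Extend
$\gamma|_{O'}$ to a compactly supported form on $\R^d$, and extend $X_0|_O$ to a
smooth map $\R^d\to K$ that is constant outside a compact set. The same
equations now define $X$ and $a$ on $\R^d$, and these agree on $O$ with the
original processes. Until the end of Section~\ref{sec:3} we work in this model.

Formula \eqref{eq:C} remains true, with compactly supported kernels. For
$x\in O$, the principal symbol of $C_0$ is
\[ c(x,\xi)=\rho(x)\,|\xi|_x^{-2s}, \]
where $\rho>0$ is smooth and $|\cdot|_x$ is the Riemannian norm. Since $C$ has
order $-2s$,
\begin{equation}\label{eq:CM}
 \sum_k|\la v,e_k\ra|^2\lesssim\|v\|_{H^{-s}}^2,\qquad
 \sum_k|\la v,\nabla_1e_k\ra|^2\lesssim\|v\|_{H^{1-s}}^2 .
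\end{equation}
The smooth form $\nabla\tau$ vanishes on the diagonal, so \eqref{eq:C} also
gives
\begin{equation}\label{eq:DDC}
 \nabla_1^x\nabla_1^yC=(\partial_1^x\partial_1^yC_0)\Ad\tau+C'',\qquad
 C''\text{ of order }-2s .
\end{equation}
In It\^o form, the equation for $E$ reads
\begin{equation}\label{eq:E}
 dE=E\ad(dB)+Eq\,dt,\qquad q=\tfrac12\sum_k(\ad e_k)^2\in C_c^\infty .
\end{equation}

Put $A_t=a_t-\gamma$, with components $A_{t,l}$. For $\varphi\in C^1([0,T])$
define
\[ U^\varphi_t=\varphi(0)A_{0,1}+\int_0^t\varphi(u)\,dA_{u,1}. \]
Then
\begin{equation}\label{eq:U}
 dU^\varphi=\varphi\,E(\nabla_1dB+b_1dt),\qquad
 U^\varphi_T=\varphi(T)A_{T,1}-\int_0^T\varphi'(u)A_{u,1}\,du .
\end{equation}
Below, $U$ stands for any one of these processes.

\section{Estimates at small scales}\label{sec:2}

\subsection{High frequencies}

Let $S_N$ be the Fourier multiplier $\sigma(\xi/N)$, where $\sigma$ is smooth,
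even, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
$\Pi_N=S_{8N}-S_{N/8}$. Its symbol is $1$ for $N/4\le|\xi|\le8N$ and $0$ for
$|\xi|\le N/8$. In dimension two there is no room to spare, so we need the exact
exponents in the following lemma.

\begin{lemma}\label{lem:besov}
We have $\|(1-S_N)E_t(x)\|_4\lesssim N^{-\alpha}$ and
$\|\Pi_NU_t(x)\|_4\lesssim N^{1-\alpha}$.
\end{lemma}

\begin{proof}
Let $\Gamma_N(t)=\sup_x\|(1-S_N)E_t(x)\|_4$. This is bounded because $E$ is.
Write $(1-S_N)E_t(x)=\la m,E_t\ra$, where $m$ is a measure of bounded mass with
spectrum in $|\xi|\ge N$. The measure $m\,S_{N/8}E_u$ has bounded mass and
spectrum in $|\xi|\ge N/2$. Its $H^{-s}$-norm is therefore $O(N^{-\alpha})$. The
$H^{-s}$-norm of $m\,(1-S_{N/8})E_u$ is at most a constant times its mass. Thus
\[ \big\|\,\|mE_u\|_{H^{-s}}\big\|_4\lesssim N^{-\alpha}+\Gamma_{N/8}(u). \]
Since $E_0$ is smooth, \eqref{eq:E}, \eqref{eq:CM} and the
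Burkholder--Davis--Gundy inequality give
\[ \Gamma_N(t)^2\lesssim N^{-2\alpha}+\int_0^t\Gamma_{N/8}(u)^2\,du . \]
Apply Gronwall's lemma to $\sup_{N\le N_0}N^{2\alpha}\Gamma_N(t)^2$. The
resulting bound does not depend on $N_0$, which proves the first assertion.

Next write $\Pi_NU_t(x)=\la\psi,U_t\ra$ and put $p=d/(d-1)$. Then
$\|\psi\|_{L^2}\lesssim N^{d/2}$ and $\|\psi\|_{L^p}\lesssim N$. The function
$\psi\,S_{N/32}E_u$ has spectrum in $|\xi|\ge N/16$, and
$L^p\subseteq H^{1-d/2}\subseteq H^{1-s}$ by Sobolev's theorem. Hence
\[ \big\|\,\|\psi E_u\|_{H^{1-s}}\big\|_4
   \lesssim N^{1-s}N^{d/2}+N\,\Gamma_{N/32}(u)\lesssim N^{1-\alpha}. \]
The second assertion now follows in the same way from \eqref{eq:U} and
\eqref{eq:CM}.
\end{proof}

\begin{definition}\label{def:osc}
A family of kernels $r_N(x,y)=\theta_N(x,y)\rho_N(x,y-x)$ is \emph{oscillating
of order $p$} if $(\theta_N)$ is bounded in $C_c^\infty(\R^{2d})$, the spectrum
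of $\rho_N(x,\cdot)$ lies in $N/2\le|\xi|\le3N$, and
\[ |\partial_x^j\rho_N(x,z)|\lesssim N^{p+d}(1+N|z|)^{-n}
   \qquad\text{for all }j,n. \]
\end{definition}

This class is stable under multiplication by bounded families of smooth
functions. By Lemma~\ref{lem:A2},
\begin{equation}\label{eq:loc}
 r_N-(\Pi_N\otimes\Pi_N)r_N=O(N^{-\infty})\quad\text{in the Schwartz space.}
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $(r_N)$ be oscillating of order $p$.
\begin{description}
\item[\rm(a)] $\|\la r_N,E_t\otimes E_t\ra\|_2\lesssim N^{p-2\alpha}$.
\item[\rm(b)] If $p=2\alpha-1$, then, for $\eta$ in a bounded subset of
$C^\infty(\R^d,\fk)$,
\[ \E\sum_k|\la r_N,U_t\otimes E_t\nabla_1e_k\ra|^2\lesssim1,\qquad
   \|\la r_N,U_t\otimes E_t\eta\ra\|_2\lesssim1 . \]
The same holds with the two tensor factors interchanged.
\end{description}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:loc} we may apply $\Pi_N$ to both factors. Then use
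Lemma~\ref{lem:besov} and $\iint|r_N|\lesssim N^p$.

(b) Put $f_N(y)=\int r_N(x,y)U_t(x)\,dx$. By \eqref{eq:CM} it suffices to prove
$\E\|f_NE_t\|_{H^{1-s}}^2\lesssim1$. By \eqref{eq:loc} we may replace $f_N$ by
\[ f=\Pi_N\int r_N(x,\cdot)\,\Pi_NU_t(x)\,dx . \]
Lemma~\ref{lem:besov} and Young's inequality give
$\int\|f(y)\|_4^2\,dy\lesssim N^{2\alpha}$. The product $f\,S_{N/32}E_t$ has
spectrum in $|\xi|\ge N/16$, so that
\[ \E\|f\,S_{N/32}E_t\|_{H^{1-s}}^2\lesssim N^{2(1-s)}N^{2\alpha}=N^{2-d}\le1 .\]
For the remaining part we use $L^2\subseteq H^{1-s}$ and H\"older's inequality:
\[ \E\|f\,(1-S_{N/32})E_t\|_{L^2}^2
   \le\Gamma_{N/32}(t)^2\int\|f(y)\|_4^2\,dy\lesssim1 . \]
The argument is symmetric in $x$ and $y$.
\end{proof}

\subsection{Difference quotients}

Consider the two-point motion $R_t(x,y)=X_t(x)\tau(x,y)X_t(y)^{-1}$ and the
function
\[ \Theta\colon K\to\fk,\qquad \Theta(k)=\sum_a[\Ad(k)T_a,T_a]. \]
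We have $\Theta(k^{-1})=-\Theta(k)$ and $d\Theta(1)=-\mathrm{id}$. A change of
orthonormal basis shows that
\begin{equation}\label{eq:Theta}
 \sum_a[E_t(x)\Ad\tau(x,y)T_a,\,E_t(y)T_a]=\Theta(R_t(x,y)).
\end{equation}
By \eqref{eq:a}, the mean of $A_t$ under $\P_h$ is the continuous form
\[ \bar A_t=A_0+\int_0^t\E_h[E_u]\,(b+\nabla h(u))\,du . \]

\begin{lemma}\label{lem:diff}
For bounded functions $\psi$ supported in $O$,
\[ \Big\|\int\psi(x)\,\Theta(R_t(x,x+z))\,dx\Big\|_4\lesssim|z|\sup|\psi| . \]
Moreover, uniformly in $x\in O$ and $t\le T$,
\[ \E_h\Theta(R_t(x,x+z))=z^l\bar A_{t,l}(x)+o(|z|). \]
Consequently, for $\psi\in C_c^\infty(O)$ and $v\in\R^d$,
\begin{equation}\label{eq:quot}
 \frac1\eps\int\psi(x)\,\Theta(R_t(x,x+\eps v))\,dx\to\la A_{t,l},v^l\psi\ra
 \quad\text{weakly as }\eps\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=x+z$, and write $\delta\eta=\eta(x)-\Ad\tau(x,y)\eta(y)$ for a field
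$\eta$. For smooth $\eta$ this equals $-z^l\nabla_l\eta(x)+O(|z|^2)$. We have
\[ dR=(E(x)\circ\delta dB)\,R,\qquad R_0=1-z^lA_{0,l}(x)+O(|z|^2). \]
Let $D=C_0(x,x)-2C_0(x,y)+C_0(y,y)$, which tends to $0$ with $z$. By
\eqref{eq:C} and the definition of $b$,
\[ \sum_k\delta e_k\otimes\delta e_k=D\cdot\mathrm{id}+O(|z|^2),\qquad
   \tfrac12\sum_k[e_k(x),\delta e_k]=-z^lb_l(x)+O(|z|^2). \]

Let $L_\eta$ be the right invariant derivative on $K$ in the direction
$\eta\in\fk$. Being a matrix coefficient, $\Theta$ is a finite sum of functions
$F$ with $\frac12\sum_aL_{T_a}^2F=-\lambda F$ for distinct values of $\lambda$.
The Laplacian commutes with inversion, so each $F$ is odd under inversion, and
$F(1)=0$. It\^o's formula and variation of constants give
\begin{equation}\label{eq:FR}
\begin{split}
 F(R_t)={}&e^{-\lambda Dt}F(R_0)\\
 &+\int_0^te^{-\lambda D(t-u)}
   \big(L_{E_u(x)(\delta dB_u-z^lb_l\,du)}F\big)(R_u)+O(|z|^2).
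\end{split}
\end{equation}

All terms in \eqref{eq:FR} other than the stochastic integral are $O(|z|)$.
After integration against $\psi$, the stochastic integral has coefficients of
the form $\int w(x)\,\delta e_k\,dx$ with $|w|\lesssim|\psi|$. The transpose of
$\delta$ maps $L^2$ to $H^{-1}$ with norm $O(|z|)$. Since $s>1$, \eqref{eq:CM}
yields
\begin{equation}\label{eq:delta}
 \sum_k\Big|\int w(x)\,\delta e_k\,dx\Big|^2\lesssim|z|^2\|w\|_{L^2}^2 .
\end{equation}
This proves the first assertion.

For the second, write $dB=dB^h+h\,du$ in \eqref{eq:FR} and apply $\E_h$. As
$z\to0$, we have $D\to0$ and $R_u\to1$, uniformly in $x$ and $u$. Dominated
convergence gives
\[ \E_hF(R_t)=-z^l\,dF(1)\bar A_{t,l}(x)+o(|z|). \]
Now sum over the components $F$ of $\Theta$. Finally, \eqref{eq:quot} follows
from Lemma~\ref{lem:weak}.
\end{proof}

\section{Recovering the past}\label{sec:3}

\subsection{Renormalized brackets}

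Fix a test vector field $\zeta\in C_c^\infty(O,\R^d)$, and write
$\la A_t,\zeta\ra=\la A_{t,l},\zeta^l\ra$. In the next lemma, $\partial_l$
differentiates in $\xi$.

\begin{lemma}\label{lem:mu}
There is a real function $\mu\in C_c^\infty(O\times\{1<|\xi|<2\})$, odd in
$\xi$, with
\begin{equation}\label{eq:mu}
 \int\mu\,\xi_1c\,d\xi=0,\qquad
 \int\mu\,\partial_l(\xi_1^2c)\,d\xi=\zeta^l(x)\quad(1\le l\le d).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $x\in O$, the $d+1$ functions $\xi_1c$ and $\partial_l(\xi_1^2c)$ are
odd and real analytic on $\R^d\setminus\{0\}$. We claim that they are linearly
independent. Put $n(\xi)=|\xi|_x^2$. A relation
$\lambda\xi_1c+v^l\partial_l(\xi_1^2c)=0$ means that
\[ (\lambda+2v^1)\,n=s\,\xi_1\,v^l\partial_ln . \]
As $d\ge2$, there is $\xi\ne0$ with $\xi_1=0$, whence $\lambda+2v^1=0$. Then
$v^l\partial_ln=0$, so that $v=0$ and $\lambda=0$.

Choose a non-zero even function $\omega\ge0$ in $C_c^\infty(\{1<|\xi|<2\})$. The
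Gram matrix of our functions in $L^2(\omega\,d\xi)$ is invertible and smooth in
$x$. We may therefore take for $\mu$ the product of $\omega$ with a suitable
linear combination of them.
\end{proof}

Let $\chi\in C_c^\infty(O)$ be $1$ near the projection of the support of $\mu$
to $O$. Define the real kernels
\begin{equation}\label{eq:k}
 k_N(x,y)=iN^{2\alpha-1+d}\,\chi(y)\int e^{iN(y-x)\cdot\xi}\mu(x,\xi)\,d\xi .
\end{equation}
They are supported in $O\times O$ and oscillating of order $2\alpha-1$.

Let $H$ be a compactly supported kernel of order $-d-\beta$, where $\beta>-d$,
with principal symbol $H_0$. Lemma~\ref{lem:A3} provides a decomposition
$k_NH=\ell_N+r_N$ with the following properties. The family $(r_N)$ is
oscillating of order $2\alpha-\frac12$, so that Lemma~\ref{lem:bilinear}(a)
gives
\begin{equation}\label{eq:r}
 \|\la\theta r_N,E_t\otimes E_t\ra\|_2\lesssim N^{-1/2}
\end{equation}
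for $\theta$ in a bounded set of smooth functions. The kernels $\ell_N$ are
supported in $O\times O$ and satisfy
\begin{equation}\label{eq:l}
 |\ell_N(x,x+z)|\le N^{2\alpha-1-\beta+d}\,w(Nz),\qquad
 \int w(z)(1+|z|)\,dz<\infty .
\end{equation}
Finally, uniformly in $x$,
\begin{equation}\label{eq:mom}
\begin{split}
 N^{\beta+1-2\alpha}\int\ell_N(x,x+z)\,dz&\to i\int\mu H_0\,d\xi,\\
 N^{\beta+2-2\alpha}\int z^l\ell_N(x,x+z)\,dz&\to\int\mu\,\partial_lH_0\,d\xi .
\end{split}
\end{equation}

The first condition in \eqref{eq:mu} removes the interaction between the
fluctuations of $U$ and those of $E$.

\begin{lemma}\label{lem:res}
We have $\E_h\la k_N,U_t\otimes E_t\eta\ra\to0$, uniformly for $t\le T$ and for
$\eta$ in a bounded subset of $C^\infty(\R^d,\fk)$. The same holds with the two
tensor factors interchanged.
\end{lemma}

\begin{proof}
For $u\le t$, let $\eta_u$ solve the linear equation
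\[ \partial_u\eta_u=-q\eta_u-[h(u),\eta_u],\qquad \eta_t=\eta . \]
The $\eta_u$ stay in a bounded subset of $C^\infty$, and \eqref{eq:E} gives
$d(E_u\eta_u)=E_u[dB^h_u,\eta_u]$. By It\^o's formula, with $U=U^\varphi$,
\begin{align*}
 \E_h\la k_N,U_t\otimes E_t\eta\ra
 ={}&\la k_N,U_0\otimes E_0\eta_0\ra\\
 &+\int_0^t\varphi\,\E_h\la k_N,E_u(b_1+\nabla_1h)\otimes E_u\eta_u\ra\,du\\
 &+\int_0^t\varphi\,\E_h\sum_k
   \la k_N,E_u\nabla_1e_k\otimes E_u[e_k,\eta_u]\ra\,du .
\end{align*}
The first term is $O(N^{-\infty})$ because the initial data are smooth. The
second is $O(N^{-1})$ by Lemma~\ref{lem:bilinear}(a).

In the third term, the components of $k_N\nabla_1^xC$ are paired with those of
$E_u\otimes E_u$, multiplied by smooth functions. The kernel $\nabla_1^xC$ has
$\beta=2\alpha-1$ and the scalar principal symbol $i\xi_1c$. Decompose
$k_N\nabla_1^xC=\ell_N+r_N$. By \eqref{eq:r}, the contribution of $r_N$ tends to
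$0$. By \eqref{eq:l}, the kernels $\ell_N(x,\cdot)$ have bounded mass and
concentrate at $x$. Their integrals tend to $0$ by \eqref{eq:mom} and
\eqref{eq:mu}. Since $\E_h[E_u(x)\otimes E_u(y)]$ is continuous in $(u,x,y)$,
the contribution of $\ell_N$ also tends to $0$.

When the factors are interchanged, the relevant kernel is $\nabla_1^yC$. Its
principal symbol is $-i\xi_1c$, and the same argument applies.
\end{proof}

\begin{proposition}\label{prop:key}
For every $\varphi\in C^1([0,T])$,
\[ Q_N^\varphi:=\la k_N,[U_T^\varphi,A_{T,1}]\ra\;\longrightarrow\;
   \int_0^T\varphi(u)\,\la A_u,\zeta\ra\,du\qquad\text{weakly in }L^2(\P). \]
\end{proposition}

\begin{proof}
We verify the conditions of Lemma~\ref{lem:weak}. Write $U=U^\varphi$ and
$V=U^1$, so that $V_t=A_{t,1}$. It\^o's formula gives
\[ Q_N^\varphi=\la k_N,[U_0,V_0]\ra+I_N+I_N'+\int_0^T\varphi(u)D_N(u)\,du, \]
where
\begin{align*}
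 I_N&=\int_0^T\la k_N,[U_u,E_u(\nabla_1dB_u+b_1du)]\ra,\\
 I_N'&=\int_0^T\varphi(u)\la k_N,[E_u(\nabla_1dB_u+b_1du),V_u]\ra,\\
 D_N(u)&=\sum_k\la k_N,[E_u\nabla_1e_k,E_u\nabla_1e_k]\ra .
\end{align*}
The initial term is $O(N^{-\infty})$. By Lemma~\ref{lem:bilinear}(b), $I_N$ and
$I_N'$ are bounded in $L^2(\P)$. For fixed $N$ their integrands have fourth
moments, so the integrals with respect to $dB^h$ have mean zero under $\P_h$.
Hence
\[ \E_hI_N=\int_0^T\E_h\la k_N,[U_u,E_u(b_1+\nabla_1h)]\ra\,du\to0 \]
by Lemma~\ref{lem:res}, and likewise $\E_hI_N'\to0$.

It remains to treat $D_N$. The kernel
$\sum_k\nabla_1e_k(x)\otimes\nabla_1e_k(y)$ is given by \eqref{eq:DDC}. It is
integrable because its order $2-2s$ is negative. For the summand $C''$ we have
$\beta=2\alpha$. By \eqref{eq:r} and \eqref{eq:l}, it contributes $O(N^{-1/2})$
in $L^2(\P)$.

For $\partial_1^x\partial_1^yC_0$ we have $\beta=2\alpha-2>-d$, and the
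principal symbol is $\xi_1^2c$. Decompose
$k_N\partial_1^x\partial_1^yC_0=\ell_N+r_N$. Then \eqref{eq:r} and
\eqref{eq:Theta} give
\[ D_N(u)=\iint\ell_N(x,x+z)\,\Theta(R_u(x,x+z))\,dx\,dz+O(N^{-1/2})
   \quad\text{in }L^2(\P). \]
Apply Lemma~\ref{lem:diff} for each $z$, with $\psi(x)=\ell_N(x,x+z)$. By
\eqref{eq:l}, the $L^2(\P)$-norm of the double integral is at most a constant
times
\[ \int N^{1+d}w(Nz)\,|z|\,dz=\int w(z)\,|z|\,dz<\infty . \]
By the second part of Lemma~\ref{lem:diff}, together with \eqref{eq:mom} and
\eqref{eq:mu},
\[ \E_hD_N(u)=\iint\ell_N(x,x+z)\,z^l\bar A_{u,l}(x)\,dx\,dz+o(1)
   \to\int\zeta^l\bar A_{u,l}\,dx=\E_h\la A_u,\zeta\ra . \]
This convergence is bounded in $u$, which completes the proof.
\end{proof}

\subsection{The moments of the path}

\begin{theorem}\label{thm:memory}
The process $(a_t)_{0\le t\le T}$ is $\cF$-measurable.
\end{theorem}

\begin{proof}
Using a partition of unity, it suffices to show that $\la A_t,\zeta\ra$ is
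$\cF$-measurable for every ball $O$ as above and every
$\zeta\in C_c^\infty(O,\R^d)$. Put
\[ \varphi_n(u)=\frac{(T-u)^n}{n!},\qquad Z_0=A_T,\qquad
   Z_{n+1}=\int_0^T\varphi_n(u)A_u\,du . \]
By \eqref{eq:U}, $U_T^{\varphi_n}$ is the first component of $Z_n$.

The restriction of $Z_0$ to $O$ is $\cF$-measurable by \eqref{eq:quot}. Suppose
that the same holds for $Z_n$. Since $k_N$ is supported in $O\times O$, each
$Q_N^{\varphi_n}$ is then $\cF$-measurable. By Proposition~\ref{prop:key}, so is
the weak limit $\la Z_{n+1},\zeta\ra$, for every $\zeta$.

By induction, all moments of the continuous function
$u\mapsto\la A_u,\zeta\ra$ on $[0,T]$ are $\cF$-measurable. By the Weierstrass
approximation theorem, so are its values.
\end{proof}

\begin{remark}
For $d=1$ the term $N^{2-d}$ in the proof of Lemma~\ref{lem:bilinear} is
unbounded, and the functions in Lemma~\ref{lem:mu} are linearly dependent. The
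argument thus breaks down on the circle, as it must by \cite{Dr97}.
\end{remark}

\section{Consequences for the heat kernel measure}\label{sec:4}

\subsection{Singularity of translates}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $X_0$ take the values $1$ and $g$, each with probability $\frac12$. Then
$a_0$ takes the distinct values $0$ and $(\nabla g)g^{-1}$. By
Theorem~\ref{thm:memory}, $a_0=\Phi(X_T)$ almost surely for a Borel map $\Phi$.
Hence $\nu_T$ is carried by $\{\Phi=0\}$, and $g\nu_T$ by the complement of this
set.

Each finite-dimensional marginal of $\nu_T$ is the time $T$ law of a diffusion
on a compact group, generated by a sum of squares of left invariant vector
fields. Such a law is invariant under inversion. Hence so is $\nu_T$, and the
assertion on right translates follows.
\end{proof}

A \emph{cylinder function} on $\overline G$ is a smooth function of the values
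at finitely many points. For a smooth section $\eta$ of $\fK$, we write
\[ \partial_\eta F(X)=\frac d{dt}\Big|_{t=0}F(X\exp t\eta). \]

\begin{corollary}
If $\nabla\eta\ne0$, then there is no $\varrho\in L^1(\nu_T)$ with
$\int\partial_\eta F\,d\nu_T=\int F\varrho\,d\nu_T$ for all cylinder functions
$F$.
\end{corollary}

\begin{proof}
Translates of cylinder functions are cylinder functions. Integrating such a
formula in $t$ would bound the total variation distance between $\nu_T$ and its
right translate by $\exp t\eta$ by $|t|\,\|\varrho\|_{L^1}$. For small $t\ne0$
this contradicts Theorem~\ref{thm:main}(1).
\end{proof}

\begin{remark}
Parallel gauge transformations have to be excluded. They form a compact Lie
group $K^\nabla$, whose Lie algebra is the eigenspace $\ker\nabla$ of $C$. Write
$B=B'+B''$, where $B''$ is the component in $\ker\nabla$. Then $X_t=X_t'k_t$,
where $k$ is the Brownian motion on $K^\nabla$ driven by $B''$, and $X'$ is
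driven by $\int\Ad(k)\,dB'$. As $\Ad(k_t)$ commutes with $C$, the process $X'$
is independent of $k$. The law of $k_T$ has a positive density on the identity
component of $K^\nabla$. Hence $\nu_T$ is quasi-invariant under right
translation by this group.
\end{remark}

\subsection{Failure of the Poincar\'e inequality}

The $H^s$-gradient of a cylinder function is
$\mathbf DF=(\partial_{e_k}F)_k\in\ell^2$. A Poincar\'e inequality is an
estimate
\begin{equation}\label{eq:poincare}
 \Var_{\nu_T}(F)\le\mathrm{const}\int|\mathbf DF|^2\,d\nu_T
\end{equation}
for all cylinder functions. It is implied by a logarithmic Sobolev inequality,
as one sees by applying the latter to $1+\eps F$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $X_0=1$. Let $\cG_p$ be the closure of the space of pairs $(F,\mathbf DF)$
in $L^p(\nu_T)\times L^p(\nu_T,\ell^2)$. It is weakly closed, and
\eqref{eq:poincare} would extend to $\cG_2$. We shall find a pair
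$(Z,0)\in\cG_2$ with $Z$ not constant. Vector valued functions are treated
componentwise.

Let $\psi\in C_c^\infty(O)$, and let $F_\eps$ be the left hand side of
\eqref{eq:quot}, with $t=T$ and $v$ the first basis vector. Approximation by
Riemann sums shows that $(F_\eps,\mathbf DF_\eps)\in\cG_4$, where
\[ \partial_{e_k}F_\eps
   =\frac1\eps\int\psi(x)\big(L_{E_T(x)\delta e_k}\Theta\big)
    (R_T(x,x+\eps v))\,dx . \]
By Lemma~\ref{lem:diff} and \eqref{eq:delta}, these pairs have norm
$O(\sup|\psi|)$. Moreover $\partial_{e_k}F_\eps\to\la E_T\nabla_1e_k,\psi\ra$
pointwise. Passing to the weak limit, we obtain
\[ \big(\la A_{T,1},\psi\ra,\ (\la E_T\nabla_1e_k,\psi\ra)_k\big)\in\cG_4, \]
with norm $O(\sup|\psi|)$.

By H\"older's inequality, the product of two elements of $\cG_4$, formed with
the Leibniz rule, lies in $\cG_2$. The kernel $k_N$ is an absolutely convergent
sum of tensor products of test functions on $O$. Hence $(Q_N^1,Y_N)\in\cG_2$,
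where
\[ Y_{N,k}=\la k_N,[E_T\nabla_1e_k,A_{T,1}]\ra
          +\la k_N,[A_{T,1},E_T\nabla_1e_k]\ra . \]
The family $(Y_N)$ is bounded in $L^2(\nu_T,\ell^2)$ by
Lemma~\ref{lem:bilinear}(b). Each of its components tends weakly to $0$ by
Lemmas~\ref{lem:res} and~\ref{lem:weak}. Proposition~\ref{prop:key} now gives
\[ (\la Z_1,\zeta\ra,0)\in\cG_2,\qquad Z_1=\int_0^TA_u\,du . \]

Suppose that $\la Z_1,\zeta\ra$ were constant for every $\zeta$. Then on $O$ the
field $Z_1$ would equal its mean. This mean is smooth, because $\E[E_u]$ solves
a linear differential equation with smooth coefficients. Thus
$Q_N^{\varphi_1}\to0$, and Proposition~\ref{prop:key} would give $Z_2=0$ on $O$.
Repeating this, we would get $Z_n=0$ on $O$ for all $n\ge2$, and hence $A_u=0$
on $O$ for all $u$. But $\la A_u,\zeta\ra$ has non-zero quadratic variation for
suitable $\zeta$.
\end{proof}

\subsection{The whole path and its lifts}

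The operator $\mathcal C=\nabla C\nabla^*$ is bounded on square integrable
$\fK$-valued $1$-forms.

\begin{lemma}\label{lem:comm}
If $g\in\overline G$ and $\Ad g$ commutes with $\mathcal C$, then $g$ is smooth
and parallel.
\end{lemma}

\begin{proof}
In a chart, put $J=\Ad g$ and $H=\nabla_1^x\nabla_1^yC$. The kernel $H$ is
smooth off the diagonal, and
\begin{equation}\label{eq:comm}
 J(x)H(x,y)=H(x,y)J(y)\qquad\text{for }x\ne y .
\end{equation}

For every $x$ there is a nearby $y\ne x$ for which $H(x,y)$ is invertible.
Indeed, for $\alpha>1$ the kernel $H$ is continuous, and
$H(x,x)=\sum_k\nabla_1e_k(x)\otimes\nabla_1e_k(x)$ is positive definite. For
$\alpha\le1$ its leading singularity is scalar, since its principal symbol is
$\xi_1^2c$. It is a non-zero homogeneous function of degree $2\alpha-2$ if
$\alpha<1$, and a non-zero multiple of $\log|x-y|$ if $\alpha=1$. Solving
\eqref{eq:comm} for $J(x)$, we see that $J$ is smooth.

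By \eqref{eq:DDC}, the difference of the two sides of \eqref{eq:comm} is then a
kernel of order $1-2s$. Its principal symbol is a non-zero multiple of
$\partial_l(\xi_1^2c)\nabla_lJ$. The linear independence proved in
Lemma~\ref{lem:mu} gives $\nabla J=0$. As $\fk$ is semisimple, $\Ad$ is a local
isomorphism onto its image, and the assertion on $g$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The first assertion is Theorem~\ref{thm:memory}. By \eqref{eq:a}, the quadratic
covariation of $\la a,\psi\ra$ and $\la a,\psi'\ra$ has the continuous density
$\la\psi,E_t\mathcal CE_t^{-1}\psi'\ra$. Hence the operators
$E_t\mathcal CE_t^{-1}$, $t\le T$, are $\cF$-measurable.

Assume that $\ker\nabla=0$, so that $K^\nabla$ is finite. Suppose that two
continuous paths $X,X'$ in $\overline G$ give the same operators and have the
same endpoint. By Lemma~\ref{lem:comm}, $X_t^{-1}X_t'$ is a continuous path in
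$K^\nabla$ ending at $1$, so $X=X'$. Thus the Borel map
\[ X\mapsto\big(X_T,(E_t\mathcal CE_t^{-1})_{t\le T}\big) \]
is injective. Its inverse is Borel by the Lusin--Souslin theorem
\cite[Cor.~15.2]{Ke95}.
\end{proof}

The hypothesis $\ker\nabla=0$ holds, for example, whenever the holonomy algebra
of $\nabla$ is $\fk$. In that case $B=\int X^{-1}\circ dX$ is also a function of
$X_T$. The single random element $X_T$ therefore generates the $\sigma$-field of
the entire noise up to time $T$.

\begin{corollary}\label{cor:centre}
Assume that $\ker\nabla=0$. Let $\pi\colon\widehat G\to\overline G$ be a
continuous homomorphism of Polish groups. Let $\widehat X$ be a
$\widehat G$-valued measurable function of the path $(X_t)_{t\le T}$ with
$\pi(\widehat X)=X_T$. Then the law of $\widehat X$ is singular to its translate
by every non-trivial element of $\ker\pi$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(3), $\widehat X=\Phi(X_T)$ almost surely for a Borel
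map $\Phi$. The Borel set $\{y:\Phi(\pi(y))=y\}$ has full measure and meets each
fiber of $\pi$ at most once.
\end{proof}

This applies to the horizontal lift of $X$ to a central extension as in
\cite{NW09}, whenever that lift is defined on the sample fields. Although the
central directions are brackets of horizontal ones, no noise reaches them. The
opposite happens on the infinite-dimensional Heisenberg groups of \cite{BGM13},
where the horizontal heat kernel measure is quasi-invariant.

\appendix

\section{Appendix: Kernels of pseudodifferential operators}

We write a kernel in terms of its left symbol as
\[ H(x,x+z)=(2\pi)^{-d}\int e^{-iz\cdot\xi}\sigma_H(x,\xi)\,d\xi . \]
Multiplication by $z^l$ replaces $\sigma_H$ by $-i\partial_l\sigma_H$, and so
lowers the order by one.

\begin{lemma}\label{lem:A1}
Formula \eqref{eq:C} holds.
\end{lemma}

\begin{proof}
By Seeley's theorem \cite{Se67}, $C$ is a classical pseudodifferential operator
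of order $-2s$. The two leading terms of its symbol at $x$ are determined by the
$1$-jet at $x$ of the principal symbol of $\nabla^*\nabla$ and by the value at
$x$ of its first order symbol. Trivialize the bundle by parallel transport along
the segments from $x$. The connection form then vanishes at $x$, so these data
agree with those of the scalar Laplacian. In this trivialization, $C(x,y)$
becomes $C(x,y)\Ad\tau(x,y)^{-1}$. Thus the two leading terms of the symbol of
$C\Ad\tau^{-1}-C_0$ vanish at every $x$.
\end{proof}

\begin{lemma}\label{lem:A2}
Oscillating families satisfy \eqref{eq:loc}.
\end{lemma}

\begin{proof}
We have
\[ r_N(x,y)=\int e^{i(y-x)\cdot\xi}\,\vartheta_{N,\xi}(x,y)\,d\xi, \]
where $\xi$ runs over $N/2\le|\xi|\le3N$ and the functions
$N^{-p}\vartheta_{N,\xi}$ are bounded in $C_c^\infty$. Hence the Fourier
transform of $r_N$ and its derivatives are $O(N^{p+d}(1+t)^{-n})$ for all $n$,
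where $t$ is the distance to the set $\{(-\xi,\xi):N/2\le|\xi|\le3N\}$. On the
support of the symbol of $1-\Pi_N\otimes\Pi_N$ we have $t\ge N/4$.
\end{proof}

\begin{lemma}\label{lem:A3}
Let $k_N$ be given by \eqref{eq:k}, and let $H$ be a compactly supported kernel
of order $-d-\beta$, where $\beta>-d$. Then $k_NH=\ell_N+r_N$, where $(r_N)$ is
oscillating of order $2\alpha-\frac12$ and $\ell_N$ satisfies \eqref{eq:l} and
\eqref{eq:mom}.
\end{lemma}

\begin{proof}
A dyadic decomposition of the symbol gives
$H(x,x+z)=\sum_LH_L(x,z)$, with $L=1,2,4,\dots$. Here $H_L(x,\cdot)$ has
spectrum in $|\xi|\le2L$, and
\[ |\partial_x^jH_L(x,z)|\lesssim L^{-\beta}(1+L|z|)^{-n}
   \qquad\text{for all }j,n. \]

If $\beta<0$, then $|H(x,x+z)|\lesssim|z|^\beta$. We put $r_N=0$, and
\eqref{eq:l} holds with $w(z)$ a multiple of $|z|^\beta(1+|z|)^{-d-2}$.

If $\beta\ge0$, put $r_N=k_N\sum_{L\le N/4}H_L$. The sum has spectrum in
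$|\xi|\le N/2$, and it is $O(1+\log N)$, as are its $x$-derivatives. Hence
$(r_N)$ is oscillating of order $2\alpha-\frac12$. The sum of the remaining
$H_L$ is $O(N^{-\beta}(1+|Nz|^{-1/2}))$, which gives \eqref{eq:l}.

In computing moments, we may omit the factor $\chi(y)$ at the cost of an error
$O(N^{-\infty})$. After this the spectrum of $r_N(x,x+\cdot)$ avoids the origin,
so its moments vanish. By Parseval's formula,
\[ \int k_N(x,x+z)H(x,x+z)\,dz
   =iN^{2\alpha-1+d}\int\mu(x,\xi)\,\sigma_H(x,N\xi)\,d\xi+O(N^{-\infty}). \]
This gives the first limit in \eqref{eq:mom}. The second follows by applying the
same formula to $z^lH$.
\end{proof}

\end{document}
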